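\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}_2}
\def\HH{{\mathcal H}}
\def\M{{\mathcal M}}
\def\T{{\mathcal T}}
\def\Jac{\operatorname{Jac}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Weight 8 in every genus]{Modular forms of weight $8$ for $\Gamma_g(1,2)$ in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $g$ the space $[\Gamma_g(1,2),8]$ is spanned by the theta series of the eight self-dual lattices of rank $16$. For $g\ge5$ it has dimension $8$ and contains no nonzero cusp form. The Ansatz of D'Hoker and Phong therefore has exactly one solution in genus $5$. This solution remains unique among forms that are defined only on the moduli space of curves.
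\end{abstract}
\maketitle

\section{Introduction}

The search for a chiral superstring measure has drawn attention to the space $[\Gamma_g(1,2),8]$ of Siegel modular forms of weight $8$ for the theta group. Write $\Jac_g\subseteq\HH_g$ for the set of period matrices of curves. The Ansatz of D'Hoker and Phong \cite{DP}, in the form given to it in \cite{CDG}, starts from $\Xi^{(1)}=\eta^{12}\theta_0^4$. It asks for forms $\Xi^{(g)}$ of weight $8$ for $\Gamma_g(1,2)$ that split,
\begin{equation}\label{P1}
\Xi^{(g)}(\tau_1\oplus\tau_2)=\Xi^{(k)}(\tau_1)\,\Xi^{(g-k)}(\tau_2)
\quad\text{on }\Jac_k\times\Jac_{g-k},
\end{equation}
and whose sum over the even characteristics vanishes,
\begin{equation}\label{P2}
\Tr\Xi^{(g)}=\sum_m\Xi^{(g)}_m=0\quad\text{on }\Jac_g.
\end{equation}

Oura, Poor, Salvati Manni and Yuen \cite{OPSY} proved for $g\le4$ that theta series span $[\Gamma_g(1,2),8]$ and that the solution is unique on $\Jac_g$. In genus $5$ they constructed a solution and proved it unique among combinations of theta series. They left open whether $\dim[\Gamma_5(1,2),8]=8$, and with it the uniqueness in genus $5$.

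Dalla Piazza, Girola and Cacciatori \cite{DGC} later showed that polynomials in theta constants give no further forms in genus $5$. A second solution, which involves square roots and is defined only on curves, was obtained in \cite{G,SM,GSM}; the question of uniqueness is taken up again in \cite{MV,DSS}. For the full modular group, Chenevier, Lannes and Ta\"{\i}bi \cite{CL,CT} proved that theta series span the forms of weight $8$ in all genera, using Arthur's classification. Several low genera were known before, cf.\ \cite{PY}.

Our first aim is to determine the space for the theta group in all genera.

\begin{thm}\label{main}
For every $g\ge1$, the space $[\Gamma_g(1,2),8]$ is spanned by the theta series of the self-dual lattices of rank $16$. The dimensions are
\[
\begin{array}{c|ccccc}
g&1&2&3&4&\ge5\\ \hline
\dim[\Gamma_g(1,2),8]&3&4&5&7&8\\
\dim[\Gamma_g(1,2),8]_0&1&1&1&2&0
\end{array}
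\]
Moreover, $[\Gamma_g(1,2),k]_0=0$ for every $g\ge1$ and every integer $k<8$.
\end{thm}

Our second aim is the uniqueness in genus $5$. Physics only requires $\Xi^{(g)}$ to be defined on curves, so we also prove uniqueness without assuming that it extends to $\HH_g$. For $g\ge3$ let $\T_g$ be the space of holomorphic sections of $\lambda^8$, the eighth power of the Hodge line bundle, on the moduli stack of smooth curves of genus $g$ with an even theta characteristic. Let $\vartheta_0,\dots,\vartheta_5$ be the theta series of the six odd self-dual lattices of rank $16$. These lattices have
\[
(n_0,\dots,n_5)=(0,2,4,8,16,32)
\]
vectors of norm one. Put $J^{(g)}=\vartheta^{(g)}_{E_8\oplus E_8}-\vartheta^{(g)}_{D_{16}^+}$.

\begin{thm}\label{second}
For $g=3,4,5$ the space $\T_g$ is spanned by restrictions of theta series and has dimension $5,6,8$. Properties \eqref{P1} and \eqref{P2} have exactly one solution in each of these spaces, and exactly one solution in $[\Gamma_5(1,2),8]$. In genus $5$ it is
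\begin{equation}\label{xi5}
\Xi^{(5)}=\sum_{i=0}^5\frac{\vartheta_i^{(5)}}{\prod_{j\ne i}(n_i-n_j)}+\frac{17}{2^{15}\cdot7\cdot11}\,J^{(5)}.
\end{equation}
\end{thm}

The form \eqref{xi5} is the one constructed in \cite{OPSY}. Its last coefficient agrees with \cite{MV} after normalization, but not with the value printed in the preprint of \cite{OPSY}; see \eqref{c0}.

The proof of Theorem~\ref{main} is classical and needs no machine computation. Among the nonzero Fourier coefficients of a cusp form, at all cusps, we take an index $L$ of least determinant, and show that the dual lattice $L^*$ has a large minimum. In weight $8$, once vectors of norm one are excluded, this forces $L$ to be $D_5$, $E_6$, $E_7$ or $E_8$. A few linear relations then show that these coefficients vanish.

Several ingredients have a history. The use of Fourier--Jacobi expansions to bound orders of vanishing goes back to Eichler \cite{E}. Determining sets of coefficients are combined with linear relations in \cite{PY}. Our relations are modelled on Venkov's treatment of root systems \cite[Ch.~18]{CS}, and our lattice arguments build on Mordell and Ko \cite{Mo,Ko} and on Conway and Sloane \cite{CS2}. For Theorem~\ref{second} we carry the slope argument of \cite{OPSY} over to the moduli space of curves. We do not know whether theta series span $[\Gamma_g(1,2),12]$ for all $g$.

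\section{Notation and known results}

We write $\Gamma_g=\operatorname{Sp}(g,\Z)$ and $e(x)=\exp(2\pi ix)$. A prime denotes the transpose, and $B_0$ is the diagonal of a matrix $B$. The spaces of modular forms and of cusp forms of weight $k$ for $\Gamma$ are $[\Gamma,k]$ and $[\Gamma,k]_0$. We split a point of $\HH_g$ as
\[
\tau=\begin{pmatrix}t&z'\\ z&\sigma\end{pmatrix},\qquad t\in\HH_1,\quad\sigma\in\HH_{g-1},\quad q=e(t).
\]
The Siegel operator $\Phi$ takes the constant term in $q$.

The group $\Gamma_g$ permutes the even characteristics $m=[a,b]\in\F^{2g}$ transitively, by $\theta_m^8|_4\gamma=\theta^8_{m\cdot\gamma}$, and $\Gamma_g(1,2)$ is the stabilizer of $0$. So $f\in[\Gamma_g(1,2),k]$ has \emph{conjugates} $f_m$, with $f_0=f$ and $f_m|_k\gamma=f_{m\cdot\gamma}$. For $B$ integral symmetric and $U\in\GL_g(\Z)$,
\begin{equation}\label{act}
\begin{aligned}
f_{[a,b]}(\tau+B)&=f_{[a,\,b+Ba+B_0]}(\tau),\\
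f_{[a,0]}(U\tau U')&=\det(U)^kf_{[U'a,0]}(\tau).
\end{aligned}
\end{equation}

The \emph{norm} of a vector is $x\cdot x=|x|^2$, a \emph{root} is a vector of norm $2$, and $\min L$ is the least norm of a nonzero vector of $L$. The self-dual lattices of rank $16$, with theta series $\vartheta_0,\dots,\vartheta_7$, have the root systems
\begin{equation}\label{roots}
D_8^2,\quad A_{15},\quad A_1^2E_7^2,\quad D_4D_{12},\quad D_8E_8,\quad D_{16};\qquad E_8^2,\quad D_{16}.
\end{equation}
The last two lattices are even. The third is $\Z^2\oplus(E_7\oplus E_7)^+$. Define $\Theta_0,\dots,\Theta_5$ by $\vartheta_i^{(g)}=\sum_{j=0}^5n_i^j\,\Theta_j^{(g)}$ for $0\le i\le5$.

\begin{thm}[\cite{OPSY}]\label{known}
The $\vartheta_i^{(g)}$ span a space of dimension $3,4,5,7,8$ for $g=1,\dots,5$. For $g\le4$ this space is $[\Gamma_g(1,2),8]$, and the cusp forms have dimension $1,1,1,2$. For $2\le g\le4$, an element vanishing on $\HH_1\times\HH_{g-1}$ is a multiple of $J^{(g)}$, and $J^{(g)}=0$ for $g\le3$. Further,
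\[
\vartheta_i^{(1)}=\vartheta_0^{(1)}+n_i\Xi^{(1)}\ \ (i\le5),\qquad
\Theta_g^{(g-1)}=0\ \ (2\le g\le4),
\]
and $\Theta_5^{(4)}=c_0J^{(4)}$ for a constant $c_0$.
\end{thm}

The numbers of embeddings of $D_4$ in the eight lattices are $1152$ times
\[
140,\ 0,\ 630,\ 496,\ 3220,\ 1820,\ 6300,\ 1820.
\]
The lattice $A_4$ has $2\cdot240\cdot56\cdot27\cdot16$ embeddings in $E_8\oplus E_8$ and $2^5\cdot16\cdot15\cdot14\cdot13\cdot12$ in $D_{16}^+$. Hence $J^{(4)}$ has coefficient $5160960$ at $D_4$ and $-5160960$ at $A_4$. By Lagrange interpolation, $\Theta_5$ is the sum over $i$ in \eqref{xi5}. Its coefficient at $D_4$ is $-1152\cdot15/256$, so
\begin{equation}\label{c0}
c_0=-\frac{3}{2^{15}\cdot7}.
\end{equation}

The divisor of $J^{(4)}$ in $\Gamma_4\backslash\HH_4$ is the closure of the Jacobian locus \cite{I}. The zero set of $J^{(5)}$ in $\M_5$ is the trigonal divisor \cite{GSM}. The multiplicity is one, because that divisor has class $8\lambda$ \cite{HMu}.

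We use the following facts on lattices from \cite[Ch.~1, 2, 4, 16, 21]{CS}.
\begin{itemize}
\item The self-dual lattices of rank $11$ are $\Z^{11}$ and $\Z^3\oplus E_8$.
\item The Voronoi cell of a root lattice is defined by $x\cdot\alpha\le1$ for all roots $\alpha$. The squared covering radii that we need are
\[
\begin{array}{cccccccc}
D_4&E_6&E_7&E_8&A_2^*&A_3^*&E_6^*&E_7^*\\ \hline
1&4/3&3/2&1&2/9&5/16&2/3&7/8
\end{array}
\]
\item If $u$ has distance $1$ from $E_8$, then $2u\in E_8$, and $u+E_8$ contains eight orthonormal vectors together with their negatives.
\item For $E=E_6,E_7,E_8$, each class of $E/2E$ outside $2E^*$ contains a vector of norm $2$ or $4$. The Weyl group of $E_8$ is transitive on the vectors of each of these norms.
\item Hermite's constants satisfy $\gamma_2^2=4/3$, $\gamma_3^3=2$, $\gamma_4^4=4$, $\gamma_5^5=8$.
\end{itemize}
We also use Blichfeldt's bound $\gamma_g\le\frac2\pi\Gamma(2+g/2)^{2/g}$ \cite{B}, which is less than $3.2$ for $g=14,15,16$.

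\section{The Theta Group}

Let $f\in[\Gamma_g(1,2),k]$ and write
\[
f_{[a,0]}(\tau)=\sum_Sc(S,a)\,e\bigl(\tfrac12\tr(S\tau)\bigr).
\]
We regard $S$ as the Gram matrix of a semidefinite lattice $L$, and $a$ as a \emph{character} of $L$, that is, a homomorphism $L\to\F$. By \eqref{act},
\begin{equation}\label{inv}
c(U'SU,U'a)=\det(U)^kc(S,a).
\end{equation}
For even $k$ we may therefore write $c(L,a)$.

\begin{df}
An \emph{index} of $f$ is a lattice whose Gram matrix has a nonzero coefficient in some conjugate $f_m$. A lattice is \emph{admissible} if its norms are integers and $x\cdot x\equiv\beta_1(x)\beta_2(x)\bmod2$ for two characters $\beta_1,\beta_2$.
\end{df}

Inner products in an admissible lattice lie in $\frac12\Z$, but need not be integers.

\begin{lm}\label{support}
The forms $f_{[a,b]}$ and $f_{[a,0]}$ have the same support. If $c(S,a)\ne0$, then the norms of $L$ are integers, and
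\[
x\cdot x\equiv\beta(x)\bigl(\beta(x)+a(x)\bigr)\bmod2
\]
for some character $\beta$. In particular every index is admissible.
\end{lm}
\begin{proof}
After a change of basis, $a$ is $0$ or the first unit vector $e_1$. Translation by the diagonal matrix with diagonal $b$ then takes $f_{[a,0]}$ to $f_{[a,b]}$.

If $a=0$, invariance under all $B$ with even diagonal shows that $S$ is integral, and we take $\beta(x)=x\cdot x$. If $a=e_1$, we have invariance whenever $B_{ii}\equiv B_{1i}\bmod2$ for all $i$. So $S_{11}$ is even, $S_{ij}\in\Z$ for $i,j>1$, and $2S_{1i}\equiv S_{ii}\bmod2$ for $i>1$. Take $\beta(x)=\sum_{i>1}S_{ii}x_i$.
\end{proof}

Put $\Phi^*f=\Phi(f_{[e_1,0]})$.

\begin{lm}\label{cusps}
Let $m=[a,b]$. If $a_1=0$, then $\Phi f_m$ is a conjugate of $\Phi f$. If $a_1=1$, then $\Phi f_m=\Phi^*f$. We have $\Phi^*f\in[\Gamma_{g-1},k]$, and this is a cusp form if $g\ge2$ and $\Phi f=0$.
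\end{lm}
\begin{proof}
The first claim follows by letting $\Gamma_{g-1}$ act on the last $g-1$ coordinates. The substitutions \eqref{act} that fix $\sigma$ and send $z$ to $z+\sigma v$ or $z+v$, with $v\in\Z^{g-1}$, do not change $\Phi$. They permute transitively the even characteristics with $a_1=1$. This gives the second claim, and hence the invariance of $\Phi^*f$ under $\Gamma_{g-1}$. Finally, $\Phi\Phi^*f=\pm\Phi^2f_{[e_2,0]}$, which vanishes if $\Phi f=0$.
\end{proof}

Thus $f$ is a cusp form exactly when $\Phi f=\Phi^*f=0$. In genus one, $\vartheta_0=\theta_{00}^{16}-32\,\Xi^{(1)}=\theta_{00}^8(\theta_{01}^8+\theta_{10}^8)$. Its conjugates for $m=00,01,10$ begin
\begin{equation}\label{th0}
1+224q+\cdots,\qquad 1+224q+\cdots,\qquad 512q+\cdots.
\end{equation}
Theta series split on $\HH_1\times\HH_{g-1}$, so $\Phi^*\vartheta_i^{(g)}=0$ for $i\le5$.

Let $\Phi_1f\in[\Gamma_{g-1}(1,2),k]$ be the coefficient of $q^{1/2}$ in $f(t\oplus\sigma)$. The operator $\Phi_1$ commutes with $\Phi$ and takes cusp forms to cusp forms.

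\begin{lm}\label{unit}
The form $\Phi_1f$ is divisible by $\theta_0$. If $\Phi_1f=0$, then no index of $f$ contains a vector of norm one.
\end{lm}
\begin{proof}
An integral matrix $\left(\begin{smallmatrix}1&v'\\ v&S+vv'\end{smallmatrix}\right)$ is $\SL_g(\Z)$-equivalent to $1\oplus S$. Hence the coefficient of $q^{1/2}$ in $f(\tau)$ is
\begin{equation}\label{FJ}
\theta_0(\sigma,z)\,h(\sigma),\qquad h(\sigma)=\sum_Sc(1\oplus S,0)\,e\bigl(\tfrac12\tr(S\sigma)\bigr).
\end{equation}
So $\Phi_1f=\theta_0h$. If this vanishes, then $f$ has no term in $q^{1/2}$. Applying $\Gamma_{g-1}$, we see that the same holds for every $f_{[a,0]}$ with $a_1=0$. Now let $c(S,a)\neq0$ and let $x$ have norm one. By Lemma~\ref{support}, $x$ is primitive and $a(x)=0$. Taking $x$ as first basis vector gives a contradiction.
\end{proof}

\section{Lemmata}

Let $R$ be a definite lattice of rank $r=g-1$, and identify $z$ with a point of $R\otimes\C$. Let $\phi_m(t,z)$ be the coefficient of $e(\frac12\tr(R\sigma))$ in $f_m$. For $\gamma=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in\Gamma_1$, acting on the first coordinate, we have
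\begin{equation}\label{jacobi}
\phi_m\Bigl(\gamma t,\frac z{ct+d}\Bigr)=(ct+d)^k\,e\Bigl(\frac{c\,z\cdot z}{2(ct+d)}\Bigr)\phi_{m\cdot\gamma}(t,z).
\end{equation}

\begin{lm}\label{mindet}
Let $0\ne f\in[\Gamma_g(1,2),k]_0$, and let $L$ be an index of $f$ of least determinant. Then
\[
(2k+1-g)\min L^*\ge12.
\]
\end{lm}
\begin{proof}
Such an $L$ exists, since the determinants are positive and lie in $2^{-g}\Z$. Let $y$ be a minimal vector of $L^*$ and put $R=L\cap y^\perp$. Then $\delta:=\det L/\det R$ equals $1/\min L^*$. Choose a basis of $L$ whose last $r$ vectors span $R$. Then some $\phi_m$ is nonzero. Write
\[
\phi_m(t,z)=\sum_{w\in\frac12R^*}h_{m,w}(t)\,q^{w\cdot w/2}e(w\cdot z).
\]
An index $S$ contributes the exponent $\det S/(2\det R)$ to $h_{m,w}$. By the choice of $L$, each $h_{m,w}$ is $O(|q|^{\delta/2})$. Since $f_m$ is invariant under $\Gamma_g(2)$, the function $h_{m,w}$ depends only on $w$ modulo $2R$.

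Put $v=\operatorname{Im}t$ and $z=\xi_1+t\xi_2$, with $\xi_1,\xi_2\in(R\otimes\R)/2R$. By \eqref{jacobi}, the function $v^k\exp(-2\pi v|\xi_2|^2)\sum_m|\phi_m|^2$ is $\Gamma_1$-invariant. Integrate it over $\xi_1$ by Parseval's formula, and then over $\xi_2$. The second integral unfolds to Gaussian integrals, each equal to $(2v)^{-r/2}$. So, with $\kappa=k-r/2$, the function
\[
v^\kappa\sum_m\sum_{w\bmod2R}|h_{m,w}(t)|^2
\]
is $\Gamma_1$-invariant. Therefore $|\eta|^{-4\kappa}\sum|h_{m,w}|^2$ is invariant, subharmonic and not zero. It is $O(|q|^{\delta-\kappa/6})$. By the maximum principle it cannot tend to $0$ at the cusp, so $\delta\le\kappa/6=(2k+1-g)/12$.
\end{proof}

The rest of this section classifies the lattices that Lemma~\ref{mindet} allows in weight $8$. All lattices here are positive definite. The next lemma is standard, cf.\ \cite{CS2}.

\begin{lm}\label{embed}
An integral lattice $M$ of rank $g$ lies in a self-dual lattice of any given rank $n\ge g+3$. If $M$ is even and $8\mid n$, the latter can be taken even.
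\end{lm}
\begin{proof}
Let $\Lambda$ be $\Z^n$, or $E_8^{n/8}$ in the even case. By the Hasse--Minkowski theorem, $M$ embeds in $\Lambda\otimes\Q$. The lattice $\Lambda_0=\{x\in\Lambda:x\cdot M\subseteq\Z\}$ has dual $\Lambda+M$. Hence $\Lambda_0+M$ is self-dual, and it is even if $\Lambda$ and $M$ are.
\end{proof}

\begin{lm}\label{cover}
Let $\Lambda$ be $D_4$ or $E_8$, and let $p$ be the orthogonal projection onto a subspace $V\ne0$ of $\Lambda\otimes\R$. Let $N\supseteq p(\Lambda)$ be a lattice in $V$ with $\min N>1$. Then $N=p(\Lambda)$, and $V^\perp$ is zero or is spanned by a root system $A_1$ or $A_2$ of $\Lambda$.
\end{lm}
\begin{proof}
The covering radius of $\Lambda$ is $1$. So every point of $N$ is within distance $1$ of $p(\Lambda)$, and $N=p(\Lambda)$.

Suppose that a ray in $V^\perp$ is orthogonal to all roots in $V^\perp$. It leaves the Voronoi cell at a point $x$ with $|x|\le1$ and $x\cdot\alpha=1$ for a root $\alpha$. Then $|p\alpha|\le|\alpha-x|=|x|\le1$, so $\alpha\in V^\perp$, a contradiction. Thus $V^\perp$ is spanned by roots.

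If two of these roots are orthogonal, an automorphism of $\Lambda$ takes them to $e_1\pm e_2$. Then $p(e_j)=p(e_1+e_j)$ lies in $N$ and has norm at most $1$ for every $j$, so $V=0$. Hence no two are orthogonal, which leaves $A_1$ and $A_2$.
\end{proof}

Let $M$ be integral, with quadratic form $Q(x)=x\cdot x$. We regard $y\in M^*$ as a linear form, so that $y^2\le Q$ exactly when $|y|\le1$. A \emph{decomposition} of $M$ is an identity
\[
Q=y_1^2+\dots+y_s^2+|\pi|^2,
\]
where $0\ne y_i\in M^*$ and $\pi$ is a homomorphism of $M$ \emph{onto} a lattice $E\in\{0,E_6,E_7,E_8\}$. It embeds $M$ isometrically in $\Z^s\oplus E$, and $y_i$ is the projection of the $i$-th unit vector to $M\otimes\R$.

\begin{lm}\label{decomp}
If $M$ has rank at most $8$, then every list of nonzero $y_i\in M^*$ with $\sum y_i^2\le Q$ extends to a decomposition.
\end{lm}
\begin{proof}
Subtract further squares as long as the remainder stays semidefinite. This stops, because the trace of the Gram matrix decreases. Modulo its radical, the remainder is zero or is an integral lattice $E$ with $\min E^*>1$. Embed $E$ in $\Z^{11}$ or $\Z^3\oplus E_8$ by Lemma~\ref{embed}. Unit vectors project into $E^*$, hence to zero, so $E\subseteq E_8$. Lemma~\ref{cover} with $N=E^*$ shows that $E$ is the orthogonal complement of $0$, $A_1$ or $A_2$ in $E_8$.
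\end{proof}

\begin{lm}\label{pair}
Let $s\ge6$ be even, and let $y_1,\dots,y_s$ be nonzero vectors with $\sum y_i^2\le Q$. Suppose that each $y_i\pm y_j$, including $2y_i$, is zero or has norm at least $\mu>1$. Then $\sum|y_i|^2\ge s\mu/2$.
\end{lm}
\begin{proof}
If $y_i\ne\pm y_j$, the parallelogram law gives $|y_i|^2+|y_j|^2\ge\mu$. A vector occurring $l$ times up to sign has norm at most $1/l$. So at most one vector is repeated, and $l\le3$ because $4/l\ge\mu$. We can therefore split the list into pairs with $y_i\ne\pm y_j$.
\end{proof}

\begin{prop}\label{lattices}
Let $L$ be admissible of rank $g$, with $5\le g\le16$. If $\min L\ge2$ and $\min L^*\ge\mu:=12/(17-g)$, then $L$ is $D_5$, $E_6$, $E_7$ or $E_8$.
\end{prop}
\begin{proof}
Note that $g\le6\mu$, with equality only for $g=8,9$.

If $L$ is not integral, then $\beta_1$ and $\beta_2$ are independent. In that case $K=\ker\beta_1$ is an even sublattice of index $2$, and $L\setminus K$ contains vectors of even norm and vectors of odd norm. Each $y\in K^*\setminus L^*$ takes values in $\frac12+\Z$ on $L\setminus K$, and there $y^2\equiv\frac14\bmod2$.

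\medskip
\emph{The case $g=5$.} Here $\mu=1$, so $\det L\le\gamma_5^5=8$. If $L$ is integral, a decomposition consists of five orthonormal vectors. So $L$ has index at most $2$ in $\Z^5$, and $\min L\ge2$ gives $L=D_5$.

Suppose that $L$ is not integral. Take a maximal orthonormal system $e_1,\dots,e_h$ in $L^*$. Let $V$ be its orthogonal complement and $L_1$ the projection of $L$ to $V$. Then $h<5$, and $N=L_1^*=L^*\cap V$ has minimum greater than $1$. Extend the $e_j$ to a decomposition $\sum e_j^2+y_1^2+\dots+y_s^2$ of $K$. The $y_i$ lie in $V$ and have norm at most $1$, so they are not in $L^*$. Hence
\[
x\cdot x\equiv\sum_j(e_j\cdot x)^2+s/4\bmod2\qquad(x\in L\setminus K).
\]
This shows that $4\mid s$ and, since both parities occur, that $h\ge1$. As $\sum|y_i|^2=5-h\le4$, Lemma~\ref{pair}, applied with the bound $\min N$, gives $s=4$.

The $y_i$ now embed $L_1$ in $D_4^*$. By Lemma~\ref{cover}, for $h=1,2,3$ the lattice $L_1$ is $D_4$, $A_3$, $A_2$ with all norms halved, and there is no other case. The determinants are $\frac14,\frac12,\frac34$. The group $G=L^*/(N\oplus\Z^h)$ embeds in $(\R/\Z)^h$. From $|G|^2\det L_1=\det L\le8$ we get $|G|\le5,4,3$ respectively. Pairing with $G$ defines a homomorphism $L_1\to\widehat G$ with kernel $L\cap V$. It is nonzero on every minimal vector of $L_1$, since these have norm one.

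If $h=1$, then $G$ is cyclic. A homomorphism $D_4\to\Z/l$ that kills no root is given by four numbers, all in $\Z$ or all in $\frac12+\Z$, which are distinct modulo $l$ and sign. This needs $l\ge6$, a contradiction.

A homomorphism on $A_n$ that kills no root takes at least $n+1$ values. So $|G|=4$ if $h=2$, and $|G|=3$ if $h=3$. Then $G$ has a nonzero element whose component in $(\R/\Z)^h$ has norm at most $5/16$, respectively $1/3$. The squared covering radius of $N$ is $5/8$, respectively $4/9$. We obtain a nonzero vector of $L^*$ of norm less than $1$, a contradiction.

\medskip
\emph{The case $6\le g\le8$.} Now $\mu>1$. If $L$ is integral, a decomposition has $s=0$, so $L=E_g$. Suppose that $L$ is not integral. We first claim:
\begin{equation}\label{claim}
\text{every decomposition of $K$ has $s=0$, or $s=2$ and $y_1=\pm y_2$.}
\end{equation}
No $y_i$ lies in $L^*$. As $x$ runs over $L\setminus K$, the vector $w=\pi(2x)$ runs over a class of $E/2E$, and
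\[
x\cdot x\equiv(s+w\cdot w)/4\bmod2.
\]
Hence $s$ is even and $s\equiv w\cdot w\bmod4$. Since both parities occur, $w\notin2E^*$; in particular $E\ne0$.

Let $p$ be the projection of $\R^s\oplus\R^8$ onto $L\otimes\R$, where $E\subseteq E_8\subset\R^8$. As $K$ and $E$ are even, the image of $K$ in $\Z^s$ lies in $D_s$. So the image of $L$ lies in $D_s^+=D_s\cup(D_s+v)$ for some $v=(\pm\frac12,\dots,\pm\frac12)$, and $p$ maps the dual of $D_s^+$ into $L^*$.

For $s=2$ this dual contains one of $(\frac12,\pm\frac12)$. That vector must project to zero, so $y_1=\pm y_2$. For $s=4$ the dual is isometric to $\Z^4$ and projects to zero, which is impossible. Let $s\ge6$. In suitable coordinates on $E_8$, the vector $w$ is congruent to $e_1+e_2$ or $2e_1$ modulo $2E_8$. The eight orthogonal roots $e_1\pm e_2,\dots,e_7\pm e_8$ have even product with $w$, so they project into $L^*$. At most one of them is orthogonal to $E$, so at most one projects to zero. With Lemma~\ref{pair} we get $g=\tr p\ge3\mu+7\mu/2$, against $g\le6\mu$. This proves \eqref{claim}.

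If $s=0$, then $K=E_g$. Its covering radius shows that $L\setminus K$ has a vector of norm less than $2$, which is excluded. So $Q=2y^2+|\pi|^2$ and $w\cdot w\equiv2\bmod4$. The class of $w$ then contains a root $\rho$. Every $x\in L\setminus K$ with $\pi(2x)=\rho$ has norm $2y(x)^2+\frac12\ge2$, so
\begin{equation}\label{big}
|y(x)|\ge3/2.
\end{equation}
We shall find $\zeta\in K^*\setminus\{0,\pm y\}$ of the form
\[
\zeta=\nu y+u\cdot\pi,\qquad\nu\in\R,\quad u\in E\otimes\R,\quad\nu^2+|u|^2\le1.
\]
Then $y^2+\zeta^2\le Q$ by the Cauchy--Schwarz inequality, and Lemma~\ref{decomp} contradicts \eqref{claim}.

Suppose first that $\pi$ has a kernel. It is generated by one vector $x_0$, with $l=y(x_0)>0$. Adding multiples of $x_0$ to $x$ in \eqref{big} shows that $l\ge3$. Choose $\zeta\in K^*$ with $\zeta(x_0)=1$. Then $\nu=1/l$ and $lu\in E^*$, and we may take $u$ shortest in $u+E^*$.

If $\pi$ is injective, identify $K$ with $E$ and $K^*$ with $E^*$, using the metric of $E$. By \eqref{big}, $|y\cdot\rho|\ge3$. Let $\nu y$, with $\nu>0$, lie on the boundary of the Voronoi cell of $E^*$; then $\nu\le1/3$. Let $\zeta\ne0$ be a nearest point of $E^*$ to $\nu y$, and put $u=\zeta-\nu y$. We have $\zeta\ne\pm y$ because $\nu<1/2$. If $E=E_8$, then $1/\nu=\max_\alpha y\cdot\alpha$ is an integer.

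In both cases $0<\nu\le1/3$ and $u$ is shortest in $u+E^*$. For $E=E_6,E_7$ we get $\nu^2+|u|^2\le\frac19+\frac78<1$. For $E=E_8$ we have $1/\nu\in\Z$ and $u/\nu\in E_8$, so $|u|<1$ implies $|u|^2\le1-\nu^2$. If $|u|=1$, then $2u\in E_8$, so $2\nu y\in K^*$, and we take this vector for $\zeta$ instead.

\medskip
\emph{The case $9\le g\le13$.} Now $\mu\ge3/2$. If $L$ is integral, embed it in a self-dual lattice $\Lambda$ of rank $16$. Otherwise embed $K$ in an even self-dual lattice $\Lambda^+$ of rank $16$, choose $x\in L\setminus K$ of odd norm, and put
\[
\Lambda_0=\{v\in\Lambda^+:v\cdot x\in\Z\},\qquad\Lambda=\Lambda_0+\Z x.
\]
This $\Lambda$ is self-dual, with even sublattice $\Lambda_0$. In both cases the projection $p$ onto $V=L\otimes\R$ maps the roots of $\Lambda$ into $L^*$.

Consider an irreducible component of the root system of $\Lambda$, of rank $n$, on which $p\ne0$. Let $T$ be the trace of the form $|pv|^2$ on its span. The mean of $|p\alpha|^2$ over its roots is $2T/n$. So if $p$ kills none of them, then $T\ge n\mu/2$. Equality forces $|pv|^2=\mu|v|^2/2$ on the whole span, since a quadratic form is determined by its values on these roots.

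If $p$ kills some of them, then $n\ge4$ by \eqref{roots}, and there are roots with $p\alpha=0$, $p\beta\ne0$ and $\alpha\cdot\beta=1$. The vector $\beta-\alpha/2$ has norm $3/2$. So $g=9$ and $\beta-\alpha/2\in V$. No root $\beta_1$ with $\alpha\cdot\beta_1=1$ is killed, as this would give $\beta\cdot\beta_1=\frac12$. Thus all the vectors $\beta_1-\alpha/2$ lie in $V$. They span the complement of $\alpha$ in the component, so $T=n-1$. Again $T\ge n\mu/2$.

The traces add up to at most $g\le6\mu$. So the components on which $p\ne0$ have total rank at most $12$, and $V$ is orthogonal to all the others. As $g\ge9$, the list \eqref{roots} leaves only $D_{12}$ and $A_1^2E_7$. For $D_{12}$ we must have $g=T=6\mu=9$. Since $T\ne11$, we are in the equality case, and $p$ is injective on a space of dimension $12$. This is absurd.

Hence $g=9$ and $V$ is spanned by $A_1^2E_7$. It contains the unit vectors of $\Lambda$, so $L$ is not integral. As $\Lambda^+$ contains $E_7$, it is $E_8\oplus E_8$, and $K\subseteq\Lambda^+\cap V=E_8\oplus A_1$. Let $y$ generate $A_1^*$. It has norm $\frac12$, so $K^*=L^*\cup(L^*+y)$.

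Suppose that $\zeta\in K^*$ is not in $E_8\oplus\Z y$. We may write $\zeta=u+\nu y$, with $u$ shortest in $u+E_8$ and $0\le\nu<1$. One of $\zeta$ and $\zeta-y$ lies in $L^*$, and this forces $\nu=0$ and $|u|=1$. The sixteen unit vectors of $u+E_8$ then lie in $K^*\setminus L^*$. Their differences give a root system $D_8$ in $L^*\cap\Lambda^+\subseteq\Lambda$, and $\Lambda$ has none. So $K=E_8\oplus A_1$. Its squared covering radius is $3/2$, which contradicts $\min L\ge2$.

\medskip
\emph{The case $14\le g\le16$.} We have $\det L\ge\frac14$. Blichfeldt's bound gives $\min L^*<3.2\cdot4^{1/14}<4\le\mu$.
\end{proof}

\section{Linear Relations among Fourier coefficients}

In this section $f\in[\Gamma_g(1,2),8]$ and $\Phi_1f=0$. For an even lattice $L$ put
\[
C(L,0)=2c(L,0),\qquad C(L,a)=c(L,a)\quad(a\ne0).
\]
Fix a root lattice $R$ of rank $r=g-1$ and a character $\bar a$ of $R$. For $y\in R^*$ with $|y|^2\le2$, let $L_y=R+\Z x$ be the semidefinite lattice in which $x\cdot x=2$ and $x\cdot v=y\cdot v$ for $v\in R$. Let $a^0,a^1$ be the extensions of $\bar a$ with $a^i(x)=i$. Define
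\begin{align*}
C^+(y)&=C(L_y,a^0)+C(L_y,a^1),\\
C^-(y)&=C(L_y,a^0)-2C(L_y,a^1).
\end{align*}
The minus sign is used only when $\bar a=0$. Let $\kappa^\pm$ be the same expressions formed with a null vector $x$ orthogonal to $R$.

Replacing $x$ by $\pm x+v$ shows that $C^\pm(y)$ depends only on the norm of $y$ and on the class of $\pm y$ in $R^*/R$. It also shows that $C^\pm(y)=\kappa^\pm$ when $y$ is a root of $R$. For a polynomial $P(u)$ put
\[
\ell^\pm(P)=\sum_{y\in R^*,\ |y|^2\le2}C^\pm(y)\,P(|y|^2).
\]

\begin{lm}\label{design}
We have
\[
\ell^+(u)=60r\kappa^+,\qquad\ell^-(u)=-36r\kappa^-,\qquad\ell^-(u^2)=-4r(r+2)\kappa^-.
\]
If $r=5$ and $\kappa^+=0$, then also $\ell^+(9u^2-4u^3)=0$.
\end{lm}
\begin{proof}
Let $\phi_{00},\phi_{01},\phi_{10}$ be the functions $\phi_m$ for $m=[(i,\bar a),(j,0)]$ with $ij=00,01,10$. They are permuted by $\Gamma_1$, and $\phi_{01}(t,z)=\phi_{00}(t+1,z)$. If $\bar a=0$, put
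\[
\psi^+=\phi_{00}+\phi_{01}+\phi_{10},\qquad\psi^-=\phi_{00}+\phi_{01}-2\phi_{10}.
\]
By Lemma~\ref{support}, only even lattices contribute to these series.

If $\bar a\ne0$, choose $v\in R$ with $\bar a(v)=1$. By \eqref{act}, $\phi_{11}(t,z):=\phi_{10}(t,z+v)$ belongs to the characteristic $[(1,\bar a),(1,v)]$, which $\Gamma_1$ fixes. Put
\[
\psi^+=\tfrac12(\phi_{00}+\phi_{01}+\phi_{10}+\phi_{11}).
\]
Again only even lattices contribute. Indeed, since $R$ is even, we may assume in Lemma~\ref{support} that $\beta$ vanishes on $R$, replacing $\beta$ by $\beta+a$ if necessary. If $R+\Z x$ is not even, then $\beta(x)=1$. When $a(x)=0$, the norm of $x$ is odd, and the term cancels in $\phi_{00}+\phi_{01}$. When $a(x)=1$, the norm of $x$ is even and that of $x+v$ is odd. Then $x\cdot v\in\frac12+\Z$, and the term cancels in $\phi_{10}+\phi_{11}$.

In all cases $\psi^+$ is invariant under the action \eqref{jacobi} of $\Gamma_1$, and
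\[
\psi^\pm=\kappa^\pm+q\sum_yC^\pm(y)\,e(y\cdot z)+O(q^2).
\]

Let $P_\nu(u)={}_2F_1(-\nu,\nu+7;\frac r2;\frac u2)$. Thus $P_0=1$,
\[
P_1=1-\frac{8u}r,\qquad P_2=1-\frac{18u}r+\frac{90u^2}{r(r+2)},
\]
and $P_3=1-6u+\frac{22}{21}(9u^2-4u^3)$ when $r=5$. Define the linear operator
\[
W_\nu:\ q^ne(y\cdot z)\longmapsto n^\nu P_\nu(|y|^2/n)\,q^n.
\]
It carries the action \eqref{jacobi} in weight $8$ to the usual action in weight $8+2\nu$. To see this, average $\phi(t,\zeta\omega)$ over the unit vectors $\omega\in R\otimes\R$. The result transforms like a Jacobi form of weight $8$ and index $\frac12$ in the single variable $\zeta$. The average replaces $e(y\cdot z)$ by
\[
\sum_{j\ge0}\frac{(-\pi^2|y|^2\zeta^2)^j}{j!\,(r/2)_j}.
\]
Up to a nonzero constant, $W_\nu\phi$ is then the development coefficient of order $2\nu$ of Eichler and Zagier \cite[\S3]{EZ}.

Now $W_0\psi^+\in[\Gamma_1,8]$ is a multiple of $1+480q+\cdots$, so $\ell^+(1)=480\kappa^+$. The forms $W_1\psi^+$ and $W_3\psi^+$ are cusp forms for $\Gamma_1$ of weights $10$ and $14$, so they vanish. Thus $\ell^+(P_1)=\ell^+(P_3)=0$, which gives the claims on $\ell^+$.

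Let $\bar a=0$. The form $W_\nu\phi_{00}\in[\Gamma_1(1,2),8+2\nu]$ has no term in $q^{1/2}$, by Lemma~\ref{unit}. For $\nu=1,2$ it is a cusp form, so its quotient by $\eta^{24}$ is a holomorphic form of weight $-2$ or $0$. Its three conjugates therefore coincide, and $W_\nu\psi^-=0$. Thus $\ell^-(P_1)=\ell^-(P_2)=0$. For $\nu=0$ it is a combination of $\vartheta_0^{(1)}$ and $\vartheta_6^{(1)}$. By \eqref{th0}, $W_0\psi^-$ is a multiple of $1-288q+\cdots$. So $\ell^-(1)=-288\kappa^-$, and the claims on $\ell^-$ follow.
\end{proof}

We identify the characters of a lattice $L$ with $L^*/2L^*$. A character of $D_n$ is called \emph{half-integral} if it is represented by $(\pm\frac12,\dots,\pm\frac12)$.

\begin{prop}\label{five}
Let $g=5$ and $\Phi f=\Phi_1f=0$. Then $f$ is a cusp form, and $D_5$ is not an index of $f$.
\end{prop}
\begin{proof}
By Lemma~\ref{cusps}, $\Phi^*f\in[\Gamma_4,8]_0$. It vanishes on $\HH_1\times\HH_3$ because $[\Gamma_1,8]_0=0$, so it is a multiple of $J^{(4)}$. Let $\kappa$ be its coefficient at $D_4$; its coefficient at $A_4$ is then $-\kappa$. By Lemma~\ref{cusps} again, for $R=D_4$ we have $\kappa^+=\kappa$ for every $\bar a$, and $\kappa^-=-2\kappa$. For $R=A_4$ we have $\kappa^-=2\kappa$.

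The characters of $D_5$ form four orbits under automorphisms. They are represented by $0$, $e_1$, $e_1+e_2$ and a half-integral character. Let $p_0,p_1,p_2,p_s$ be the corresponding values of $C(D_5,\cdot)$.

Take $R=D_4$. The nonzero $y$ are the $24$ roots and three classes of $8$ vectors of norm one. For the latter, $L_y\cong D_5$. The relation $\ell^+(u)=240\kappa$ says that the sum of $C^+$ over the three classes is $24\kappa$.

For the class of $y=e_1$, the lattice $L_y$ is the standard $D_5\supset D_4$, and the two extensions of $\bar a$ differ by $e_5$. So for $\bar a=0$, $e_1+e_2$, $e_1$ or half-integral, $C^+$ equals
\[
p_0+p_1,\qquad2p_2,\qquad p_1+p_2,\qquad2p_s
\]
respectively. Triality gives the other two classes. It preserves the characters represented by roots and permutes the three classes of unit vectors. Taking $\bar a=0$, $e_1+e_2$, $e_1$, we get
\[
3(p_0+p_1)=24\kappa,\qquad6p_2=24\kappa,\qquad p_1+p_2+4p_s=24\kappa.
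\]
The relation $\ell^-(u)=-144\kappa^-$ gives $p_0-2p_1=-8\kappa^-=16\kappa$. Hence
\begin{equation}\label{sol}
p_0=\tfrac{32}3\kappa,\qquad p_1=-\tfrac83\kappa,\qquad p_2=4\kappa,\qquad p_s=\tfrac{17}3\kappa.
\end{equation}

Take $R=A_4$. The nonzero $y$ are $10$ vectors of norm $\frac45$, $20$ vectors of norm $\frac65$ and $20$ roots. For norm $\frac65$ we have $L_y\cong D_5$ and $C^-(y)=p_0-2p_s$. Evaluating $\ell^-$ on $u(u-\frac45)$ gives
\[
\tfrac{48}5(p_0-2p_s)+48\kappa^-=\tfrac{96}5\kappa^-.
\]
So $p_0-2p_s=-3\kappa^-=-6\kappa$, while \eqref{sol} gives $p_0-2p_s=-\frac23\kappa$. Therefore $\kappa=0$. Thus $\Phi^*f=0$, and the four values in \eqref{sol} vanish.
\end{proof}

\begin{prop}\label{exc}
Let $g=6,7$ or $8$, and let $f$ be a cusp form with $\Phi_1f=0$. Then $E_g$ is not an index of $f$.
\end{prop}
\begin{proof}
Here $\kappa^\pm=0$ for all $R$ and $\bar a$.

Let $g=7$ or $8$. Take a minimal vector $v$ of $E_g^*$ and put $R=E_g\cap v^\perp\cong E_{g-1}$. Only the minimal vectors $y$ of $R^*$ contribute to $\ell^\pm(u)$. They form one class up to sign, and $L_y\cong E_g$. So Lemma~\ref{design} gives, for every character $a$,
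\[
C(E_g,a)+C(E_g,a+v)=0,\qquad C(E_g,0)=2C(E_g,v).
\]
Hence $C(E_g,0)=0$. The vectors $v$ generate $E_g^*$, so all $C(E_g,a)$ vanish.

Let $g=6$. The characters of $E_6$ form three orbits: zero, those vanishing on a subsystem $D_5$, and those vanishing on a subsystem $A_5$. Call the values of $C$ on them $\varepsilon_0,\varepsilon_1,\varepsilon_2$. Let $d_0,d_1,d_s$ be the values of $C(D_6,\cdot)$ at $0$, at $e_1$ and at a half-integral character.

A half-integral character of $D_5\subset E_6$ has one extension of each nonzero type. Indeed, let the simple roots be the chain $\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6$, with $\alpha_2$ joined to $\alpha_4$, and let $D_5$ omit $\alpha_6$. Using the Weyl group of $D_5$, we may assume that the character is $1$ on $\alpha_2$ and $0$ on $\alpha_1,\alpha_3,\alpha_4,\alpha_5$. One extension vanishes on the chain, which is an $A_5$. The other vanishes on $\alpha_1,\alpha_3,\alpha_4,\alpha_5$ and $\alpha_2+\alpha_4+\alpha_5+\alpha_6$, which span a $D_5$.

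For $R=D_5$ there are $10$ vectors $y$ of norm $1$, with $L_y\cong D_6$, and $32$ of norm $\frac54$, with $L_y\cong E_6$. We use $\ell^-(u)=\ell^-(u^2)=0$, and then $\ell^+(u)=0$ for $\bar a$ zero and half-integral. This gives
\begin{gather*}
d_0=2d_1,\qquad\varepsilon_0=2\varepsilon_1,\\
d_0+d_1=-4(\varepsilon_0+\varepsilon_1),\qquad2d_s=-4(\varepsilon_1+\varepsilon_2).
\end{gather*}
In particular $d_0=-8\varepsilon_1$.

For $R=A_5$ there are $12$ vectors of norm $\frac56$, $30$ of norm $\frac43$ with $L_y\cong D_6$, and $20$ of norm $\frac32$ with $L_y\cong E_6$. Take $\bar a=0$. Apply $\ell^-$ to $u(u-\frac56)$ and $\ell^+$ to $u(9u-4u^2-\frac{85}{18})$; both polynomials vanish at $\frac56$. We get
\[
(d_0-2d_s)+(\varepsilon_0-2\varepsilon_2)=0,\qquad d_0+d_s=\varepsilon_0+\varepsilon_2.
\]
The first equation gives $\varepsilon_2=\varepsilon_1$. The second then reads $-12\varepsilon_1=3\varepsilon_1$. So $\varepsilon_0=\varepsilon_1=\varepsilon_2=0$.
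\end{proof}

\section{Dimensions}

\begin{prop}\label{vanish}
If $g\ge5$, $f\in[\Gamma_g(1,2),8]_0$ and $\Phi_1f=0$, then $f=0$.
\end{prop}
\begin{proof}
Otherwise take an index $L$ of least determinant. By Lemmas~\ref{support} and~\ref{unit}, it is admissible and $\min L\ge2$. By Lemma~\ref{mindet}, $g\le16$ and $\min L^*\ge12/(17-g)$. So $L$ is $D_5$, $E_6$, $E_7$ or $E_8$ by Proposition~\ref{lattices}. This contradicts Propositions~\ref{five} and~\ref{exc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Weight $8$ in genus $g\le4$ is Theorem~\ref{known}.

Let $g=5$. By Propositions~\ref{five} and~\ref{vanish}, $\Phi_1$ maps the kernel of $\Phi$ in genus $5$ injectively to the kernel of $\Phi$ in genus $4$. The latter has dimension $7-5=2$ and contains $J^{(4)}$. The form $J^{(4)}$ is not divisible by $\theta_0$, since its divisor is the closure of the Jacobian locus, and no even theta constant vanishes on a general curve. By Lemma~\ref{unit}, $J^{(4)}$ is not in the image of $\Phi_1$. So the kernel of $\Phi$ in genus $5$ has dimension at most $1$, and $\dim[\Gamma_5(1,2),8]\le8$. The eight theta series are independent, so they are a basis.

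The kernel of $\Phi$ is thus spanned by $\Theta_5^{(5)}-c_0J^{(5)}$. The image of this form under $\Phi^*$ is $-c_0J^{(4)}\ne0$. Hence $[\Gamma_5(1,2),8]_0=0$.

Let $g\ge6$, and assume the result in genus $g-1$. If $f$ is a cusp form, then so is $\Phi_1f$. Hence $\Phi_1f=0$, and $f=0$ by Proposition~\ref{vanish}. If we only assume $\Phi f=0$, then $\Phi^*f$ is a cusp form of genus $g-1$. It vanishes, so $f$ is a cusp form and again $f=0$. Thus $\Phi$ is injective. Since $\Phi\vartheta_i^{(g)}=\vartheta_i^{(g-1)}$, the eight theta series are a basis.

Finally, let $f\ne0$ be a cusp form of weight $k\le7$. Division by $\Xi^{(1)}$ shows that $[\Gamma_1(1,2),k]_0=0$, so $\Phi_1f=0$. An index $L$ of least determinant therefore has $\min L\ge2$, and Lemma~\ref{mindet} gives $g\le14$ and $\min L^*\ge12/(15-g)$. For $g\le4$ this contradicts $\min L\cdot\min L^*\le\gamma_g^2$.

So $L$ is $D_5,E_6,E_7$ or $E_8$, with $\min L^*=1,\frac43,\frac32,2$. Lemma~\ref{mindet} now forces $k=7$. Every character $a$ of $L$ vanishes on a root, because $L$ contains $A_2$. The reflection in that root fixes $a$ and has determinant $-1$. By \eqref{inv} the coefficient vanishes for every $a$, a contradiction.
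\end{proof}

\section{The Jacobian locus}

Put $\T_g=[\Gamma_g(1,2),8]$ for $g=1,2$. Let $g\ge3$ and $f\in\T_g$. Locally on $\M_g$, the form $f$ has one branch $f_m$ for each even characteristic. The $j$-th elementary symmetric function $s_j$ of the branches is a section of $\lambda^{8j}$ on $\M_g$. The boundary of $\M_g$ in its normalized Satake compactification has codimension at least two. So $s_j$ extends to that compactification, and hence to $\overline\M_g$. It follows that the $f_m$ are locally bounded near every stable curve. They extend holomorphically on any local branched cover on which they are single-valued.

In particular we can restrict $f$ to curves with an elliptic tail, taking an even characteristic on both components. The result does not depend on the point of attachment, since it is a holomorphic function of a point on a compact curve. This defines
\[
\Psi:\T_g\to\T_1\otimes\T_{g-1}.
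\]
Local boundedness gives holomorphy at the cusps of $\HH_1$ and, for $g=3$, on all of $\HH_2$. For Siegel forms, and for $g=2$, the map $\Psi$ is restriction to block diagonal matrices.

\begin{prop}\label{kernel}
For $g=3,4$ the map $\Psi$ is injective. For $g=5$ its kernel is $\C J^{(5)}$.
\end{prop}
\begin{proof}
Let $\Psi f=0$. We first show that $s_j$ vanishes to order at least $j$ along the divisor $\delta_0$ of irreducible nodal curves.

Fix a general curve $X$ of genus $g-1$ and a point $P_0\in X$. For $P\in X$, let $X_P$ be the stable curve obtained by identifying $P$ with $P_0$. For $P=P_0$ this is $X$ with a nodal cubic attached. Near $X_P$, choose a homology basis whose first cycle vanishes at the nonseparating node. Then $z$ and $\sigma$ are holomorphic, and $q$ is a local equation of $\delta_0$. At $X_P$, the matrix $\sigma$ is the period matrix of $X$, and $z=\int_{P_0}^P\omega$ for the normalized differentials $\omega$ of $X$; see \cite[Ch.~III]{F}. By \eqref{act}, $f_m$ is a power series in $q$ if $a_1=1$, and in $q^{1/2}$ if $a_1=0$.

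The constant terms $f_m(X_P)$ are locally constant in $P$, because their symmetric functions are holomorphic on $X$. Moving $P$ around a loop changes $z$ by a period, and so permutes the characteristics as in the proof of Lemma~\ref{cusps}. Each constant term therefore equals a value at $X_{P_0}$ for a characteristic that is even on both components. These values vanish because $\Psi f=0$.

It remains to treat the coefficient of $q^{1/2}$ when $a_1=0$. Let $\bar m$ be the even characteristic induced on $X$, and $\mathcal L$ the corresponding line bundle. The Siegel form $G=\Theta_g^{(g)}-c_0J^{(g)}$ has $\Phi G=0$. On diagonal matrices it equals $\prod_i\Xi^{(1)}(\tau_{ii})$, so $\Phi_1G$ does not vanish identically on Jacobians. By \eqref{FJ},
\[
G_m=q^{1/2}\,\theta_{\bar m}(\sigma,z)\,h(\sigma)+O(q),
\]
where $h$ and $\theta_{\bar m}(\sigma,0)$ are nonzero at the general curve $X$.

The quotient $f_m/G_m$ thus restricts to a meromorphic function of $P$. It is single-valued: a loop fixes $\bar m$ and can change only $b_1$, and this changes the sign of both leading terms. Its poles are bounded by the divisor of $\theta_{\bar m}(\sigma,\int_{P_0}^P\omega)$, which belongs to $|\mathcal L(P_0)|$. Since $h^0(\mathcal L)=0$, Riemann--Roch gives $h^0(\mathcal L(P_0))=1$. So the quotient is constant. It vanishes at $P_0$, because $f_m$ vanishes on the divisor of curves with an elliptic tail and $\theta_{\bar m}(\sigma,0)\ne0$. Hence every $f_m$ is $O(q)$, and $s_j$ is a section of $j(8\lambda-\delta_0)$.

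We now use standard test curves, cf.\ \cite{HM}. For $g=3,4,5$ take a general pencil of plane quartics, of curves of type $(3,3)$ on a quadric, or of plane quintics with a fixed node, which we blow up. These pencils have $\deg\lambda=g$ and $\deg\delta_0=7g+6$. So $8\lambda-\delta_0$ has degree $g-6<0$, and all $s_j$ vanish on them. The pencils sweep out dense subsets of $\M_3$, of $\M_4$ and of the trigonal divisor of $\M_5$.

Thus $f=0$ for $g=3,4$. For $g=5$, the quotient $f/J^{(5)}$ is a holomorphic function on the connected moduli space of even spin curves. The symmetric functions of its branches extend to the normalized Satake compactification, so it is constant. Conversely, $\Psi J^{(5)}=\vartheta_6^{(1)}\otimes J^{(4)}$ is zero in $\T_1\otimes\T_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Iterating $\Psi$ gives a map $\iota:\T_g\to\T_1^{\otimes g}$. By Theorem~\ref{known} and Proposition~\ref{kernel}, it is injective for $g\le4$ and has kernel $\C J^{(5)}$ for $g=5$.

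The tensor $\iota f$ is symmetric. For $g=2$ this is clear. For $g\ge3$ it is symmetric in the last $g-1$ factors by induction. It is symmetric in the first two because two applications of $\Psi$ evaluate $f$ on a curve with two elliptic tails, and the points of attachment do not matter. So $\iota f$ is a form of degree $g$ in
\[
A=\vartheta_0^{(1)},\qquad B=\Xi^{(1)},\qquad Z=\vartheta_6^{(1)}.
\]
The theta series give $(A+n_iB)^g$ and $Z^g$. For $g\le5$ these span
\[
Y_g=\C[A,B]_g\oplus\C Z^g,
\]
which has dimension $g+2$. We have $\iota\T_2=Y_2$. If $g\ge3$ and $\iota\T_{g-1}=Y_{g-1}$, then the partial derivatives of $\iota f$ lie in $Y_{g-1}$, and so $\iota f\in Y_g$. Hence theta series span $\T_3,\T_4,\T_5$, and the dimensions are $5$, $6$ and $7+1$.

Property \eqref{P1} implies $\iota\Xi^{(g)}=B^g=\iota\Theta_g^{(g)}$. Conversely, for $g\le5$ these equations imply \eqref{P1}, because $\iota\otimes\iota$ is injective on $\T_k\otimes\T_{g-k}$. For $g\le4$ the only solution of \eqref{P1} is therefore $\Theta_g^{(g)}$. It is a cusp form, so its trace is a multiple of $J^{(g)}$, and \eqref{P2} holds.

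For $g=5$ the solutions of \eqref{P1} are $\Theta_5^{(5)}+cJ^{(5)}$ with $c\in\C$. We compute the trace as in \cite{OPSY}. Of the $528$ even characteristics, $272$ have $a_1=0$. Lemma~\ref{cusps} gives $\Phi\Tr\Theta_5^{(5)}=272c_0J^{(4)}$. There are no cusp forms in genus $5$, so
\[
\Tr\bigl(\Theta_5^{(5)}+cJ^{(5)}\bigr)=(272c_0+528c)\,J^{(5)}.
\]
As $J^{(5)}$ is not zero on $\Jac_5$, property \eqref{P2} holds exactly for $c=-17c_0/33$. With \eqref{c0} this is \eqref{xi5}.

Finally, the restriction $[\Gamma_5(1,2),8]\to\T_5$ is onto, and by Theorem~\ref{main} both spaces have dimension $8$. It is thus bijective, and the solution is unique on $\HH_5$ as well.
\end{proof}

\begin{rem}
According to \cite{SM,GSM}, Grushevsky's expression \cite{G}, corrected by a multiple of $J^{(5)}$, is an element of $\T_5$ that satisfies \eqref{P1} and \eqref{P2} after normalization. By Theorem~\ref{second} it equals \eqref{xi5} on $\Jac_5$, which answers a question in \cite{MV}. In \cite{DSS} the two uncorrected expressions are found to differ on $\Jac_5$, and their difference is treated as a new form. Proposition~\ref{kernel} shows instead that this difference is a multiple of $J^{(5)}$.
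\end{rem}

\end{document}
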